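# Disjoint even cycles in dense 2-connected graphs: a short proof without regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bushaw, Czygrinow and Yie proved that a large 2-connected graph with linear minimum degree $d<n/2-1$ contains every disjoint union of even cycles on $2d$ vertices, apart from two explicit exceptions. We give a short, self-contained proof of the full theorem. It uses neither the regularity lemma nor the blow-up lemma.

## 1. Introduction

**Theorem** (Bushaw, Czygrinow and Yie [2]). *For every $0<\alpha<1/2$ there is $n_0$ such that the following holds. Let $G$ be a 2-connected graph with $n\ge n_0$ vertices and minimum degree $d$, where $\alpha n\le d<n/2-1$. Let $F$ be a disjoint union of even cycles with $2d$ vertices in total. Then $G$ contains $F$, unless*

* **(E1)** *$F=2C_d$, and $G$ has a set $T$ of three vertices, completely joined to all other vertices, such that $G-T$ is a disjoint union of copies of $K_{d-2}$; or*
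* **(E2)** *every cycle of $F$ is a $C_4$, and $G$ has a set $A$ of $d-1$ vertices such that $G-A$ is a perfect matching.*

These are the two exceptional families of [2].

**Previous work.** Voss and Zuluaga [10] showed that such a graph has an even cycle of length at least $2d$. Gould, Haxell and Scott [5] showed that it has cycles of all even lengths from 4 up to within a constant of the longest. The only proof of the theorem that I know is the original one. It uses the regularity method, a spanning-ladder procedure imported from Czygrinow and Kierstead [3], Pósa's Hamiltonicity theorem, and a long analysis of the components of the reduced graph.

**What is new.** The contribution is a simpler proof of the same statement. Its only external ingredients are Menger's theorem and the inequalities of Jensen, Markov and Chernoff. There are three main savings.

1. We replace the regular partition by a tiling with complete bipartite graphs, and string the tiles together. A short interval argument (Lemma 3) finds $F$ in the result.
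2. One switching lemma (Lemma 5) does all the embedding in nearly complete and nearly complete bipartite graphs. No ladders have to be built there.
3. We cover $G$ by *overlapping* pieces, each of which automatically has more than $d$ vertices. The longest case of [2] then reduces to looking at their pairwise intersections (Section 7).

I do not claim a better bound on $n_0$.

**Borrowed ideas.** Ladders come from [3]. Weak ladders with one gap, and the use of stars to balance a bipartition, come from [2]. The switching is that of Sauer and Spencer [9]. The absorbing method is due to Rödl, Ruciński and Szemerédi [8], and was used to avoid regularity in [7]. Improving a tiling by passing to smaller tiles follows Komlós [6]. Allen, Łuczak, Polcyn and Zhang [1] use a similar cover by overlapping pieces. No result of these papers is assumed.

**Conventions.** Fix $G$ and $F$ as in the theorem, and write $V=V(G)$. Choose constants, from right to left, with
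$$1/n\ll 1/t\ll\eta\ll\mu\ll\beta\ll\varepsilon\ll1/\kappa\ll\alpha ,$$
where $t$ and $\kappa$ are integers. Put $z=\varepsilon n$.

We write $e(X,Y)$ for the number of ordered adjacent pairs in $X\times Y$. A vertex *misses* the vertices not adjacent to it, including itself. An $A$–$B$ path meets $A\cup B$ only in its ends. An *$s$-block* is a copy of $K_{s,s}$, and an *$s$-tiling* is a family of disjoint $s$-blocks.

## 2. Tools

**Lemma 1** (Erdős [4]). *Let $E\subseteq V_1\times\dots\times V_r$ have density at least $p>0$, where the sets $V_i$ are large in terms of $p,r,s$. Choose $s$ elements of each $V_i$ uniformly and independently. With probability at least $p^{s^r}/2$, all $rs$ elements are distinct and the product of the chosen sets lies in $E$.*

*Proof.* Start with one random element of each $V_i$, and replace these, one coordinate at a time, by $s$ independent copies. By Jensen's inequality, if the product lies in $E$ with probability $q$ before a step, it does so with probability at least $q^s$ afterwards. The probability of a repeated element tends to zero as the sets grow. ∎

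**Lemma 2.** *Every subgraph $H$ of $G$ has a $t$-tiling whose uncovered set $U$ satisfies one of the following: $|U|\le\eta n$, or some $B\subseteq V(H)$ has*
$$|B|\ge |U|+\delta(H)-\eta n\qquad\text{and}\qquad e(B,B)\le\eta n^2 .$$

*Proof.* Put $\sigma=\eta^2/10$. Take integers $t=t_0,t_1,\dots,t_{\lceil1/\sigma\rceil}$, each a sufficiently large multiple of the previous one. By pigeonhole there are consecutive terms $s<\ell$ such that a largest $s$-tiling of $H$ covers at most $\sigma n$ more vertices than a largest $\ell$-tiling. Fix a largest $\ell$-tiling, with uncovered set $U$. It splits into a $t$-tiling, so we may assume $|U|>\eta n$. For a side $X$ of one of its blocks, let $X^*$ be the opposite side.

An *augmentation* is a union of at most three disjoint $s$-blocks that has $2s$ vertices in $U$ and meets the two sides of each $\ell$-block in equal multiples of $s$. Take a maximal family of disjoint augmentations, with vertex set $Z$. Together with the remains of the $\ell$-blocks, they give an $s$-tiling that gains $2s$ vertices per augmentation. Hence $|Z|\le3\sigma n$.

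Let $e'$ count adjacent pairs in $H-Z$, and call a side $X$ *rich* if $e'(U,X)\ge\sigma n\ell$. Then:

* $e'(U,U)<\sigma n^2$;
* $X$ and $X^*$ are never both rich;
* $e'(X^*,Y^*)<\sigma\ell^2$ whenever $X$ and $Y$ are rich, possibly with $X=Y$.

Otherwise Lemma 1 would give another augmentation. Its blocks would lie in $(U,U)$; in $(U,X)$ and $(U,X^*)$; or in $(U,X)$, $(X^*,Y^*)$ and $(U,Y)$, respectively. They can be chosen disjoint, since deleting $4s$ vertices lowers these densities by less than $\sigma/2$.

Let $B$ be the union of $U$ and the sides $X^*$ with $X$ rich. At most $6\sigma n^2$ ordered pairs meet $Z$, so $e(B,B)\le(6+1+2+1)\sigma n^2\le\eta n^2$. The rich sides contain $|B\setminus U|$ vertices, so
$$\delta(H)|U|\le e(U,V(H))\le(6+1+1)\sigma n^2+|U|\,|B\setminus U| .$$
Dividing by $|U|>\eta n$ gives $|B\setminus U|\ge\delta(H)-\eta n$. ∎

In Lemma 2 edges are counted in $H$. We apply it only to induced subgraphs.

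A *weak ladder* consists of disjoint edges $e_1,\dots,e_m$, called *rungs*, and, for each $i<m$, two disjoint paths joining the ends of $e_i$ to the ends of $e_{i+1}$. These two paths must have an even number $2g_i$ of inner vertices in total. All inner vertices are distinct and lie on no rung. The *defect* is $g=\sum g_i$, and a *ladder* is a weak ladder of defect $0$. Any matching in a block, in any order, is the sequence of rungs of a ladder.

**Lemma 3.** *A weak ladder with defect $g$ and $m\ge d+g$ rungs contains $F$.*

*Proof.* Give $e_j$ the position $j+\sum_{i<j}g_i$. Call the other $g$ integers in $[1,m+g]$ *gaps*. Two rungs at positions $a<b$, with the paths between them, form a cycle of length $2(b-a+1)$. So for each cycle $C$ of $F$ we need an interval of $|C|/2$ integers in $[1,m+g]$ whose ends are not gaps, and these intervals must be disjoint.

Place the intervals from left to right. Start each one immediately after its predecessor, and shift it right by one as long as one of its ends is a gap. Over the whole process, each gap causes at most one shift as a left end and one as a right end. So the last interval ends no later than $d+2g\le m+g$. ∎

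**Lemma 4.** *If $A,B\subseteq V$ are disjoint and $|A|,|B|\ge2$, then there are two disjoint $A$–$B$ paths with at most $6/\alpha$ vertices in total.*

*Proof.* By Menger's theorem there are disjoint $A$–$B$ paths $p_1p_2\dots$ and $q_1q_2\dots$. Minimise their total order $m$. Then both are induced, and any other vertex has at most three neighbours on each. For each $c$ there are at most two edges $p_iq_j$ with $i+j=c$: given three, exchanging tails along the outer two would reduce $m$. So the paths span at most $3m$ edges. Summing the degrees of their vertices gives $md\le6m+6(n-m)=6n$. ∎

Let $A,B$ be nonempty vertex sets, either disjoint or equal, and call each *opposite* to the other. The pair $(A,B)$ is *nearly complete* if

* every vertex has at least $20z$ neighbours in the opposite set, and
* all but at most $z$ vertices are *typical*, meaning that they miss at most $z$ vertices of the opposite set.

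We call $A$ a *near-clique* if $(A,A)$ is nearly complete.

**Lemma 5.** *Let $(A,B)$ be nearly complete, and let $J$ have maximum degree at most $2$. If $A=B$, suppose $|J|\le|A|$. Otherwise suppose $J$ is bipartite, with classes assigned to $A$ and $B$ and no larger than them. Let an independent set of at most $z$ vertices of $J$, the roots, have prescribed distinct images in the appropriate sets. Suppose that whenever two roots have a common neighbour in $J$, their images have at least $20z$ common neighbours in the opposite set. Then the prescription extends to an embedding of $J$ in $(A,B)$.*

*Proof.* Add isolated vertices to $J$ so that the sizes match exactly. All maps below respect the classes.

First make each unused atypical vertex the image of a new root, at distance at least $3$ from all earlier roots. This is possible because there are never more than $2z$ roots, and each excludes at most five vertices. All unused vertices are now typical.

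Next embed the at most $4z$ neighbours of roots greedily. Each has at least $20z$ candidates adjacent to the images of its root neighbours. At most $6z$ of these are used, and at most $z$ are excluded by an embedded non-root neighbour.

Call the remaining vertices of $J$ *free*; each class has at least $14z$ of them. Extend the map to a bijection $\phi$ sending as few edges as possible to non-edges. Suppose such a bad edge exists. It has a free end $a$. Free vertices and their neighbours have typical images. Hence all but at most $4z$ free vertices $a'$ in the class of $a$ satisfy
$$\phi(N_J(a))\subseteq N(\phi(a'))\quad\text{and}\quad\phi(N_J(a'))\subseteq N(\phi(a)).$$
Such an $a'$ is neither $a$ nor a neighbour of $a$. Exchanging $\phi(a)$ and $\phi(a')$ reduces the number of bad edges, a contradiction. ∎

We use the following special case without further comment. *A near-clique $U$ contains every disjoint union of cycles and at most one path, with at most $|U|$ vertices in all. If the path has at least four vertices, its two ends can be prescribed.*

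**Lemma 6.** *Let $U_1,U_2$ be disjoint near-cliques, joined by two disjoint $U_1$–$U_2$ paths with $g$ inner vertices in total. Let $J$ be a disjoint union of even cycles, and put $c=|U_1|+|U_2|-|J|$. Then $J$ embeds using only $U_1$, $U_2$ and the two paths, in each of these cases:*

* **(a)** *$c\ge g+6$;*
* **(b)** *$c\ge0$, and $J$ is a single cycle of length at least $g+8$;*
* **(c)** *$c\ge3$, $g=0$, and $U_1\cup U_2$ contains a 6-cycle $D$ with at most four vertices in each $U_i$, such that both sets $U_i\setminus D$ are near-cliques.*

*Proof.* Consider a splitting $J=J_1\cup C\cup J_2$, where $C$ is one cycle, and put $p_i=|U_i|-|J_i|$. Then $p_1+p_2=|C|+c$. If $p_1,p_2\ge4$ and $|C|\ge g+8$, write $|C|-g=q_1+q_2$ with $4\le q_i\le p_i$. In each $U_i$, embed $J_i$ and a $q_i$-vertex path between the ends of the joining paths. This embeds $J$, and in particular proves (b).

For (a) and (c), assign cycles to $U_1$ one at a time. If all fit, we are done. Otherwise let $C$ be the first that does not fit, and let $J_1$ and $J_2$ consist of the earlier and later cycles. Then $0\le p_1<|C|$, so $p_2>c$. If $p_2\ge|C|$, put $C\cup J_2$ in $U_2$. If not, then also $p_1>c$, and $|C|\ge c+2$. The first paragraph now applies, unless we are in case (c) and $|C|=6$. In that event use $D$ for $C$. ∎

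## 3. The pieces and the four cases

Start with $S=\emptyset$. While some component of $G-S$ has a separating set of fewer than $\kappa$ vertices, add that set to $S$. After $j$ steps there are more than $j$ components, each with more than $d-j\kappa$ vertices. So the process stops within $1/\alpha$ steps, and $|S|\le\kappa^2$.

Let $H_1,\dots,H_k$ be the components of $G-S$, in decreasing order of size. We identify them with their vertex sets. Each is $\kappa$-connected and has minimum degree at least $d-|S|$, so $k\le2/\alpha$. If $k=1$ then $S=\emptyset$, and we put $H_2=\emptyset$. Define the *pieces*
$$W_i=H_i\cup\{v\in S: v\text{ has at least }100z\text{ neighbours in }H_i\}.$$

**(P1)** *The pieces cover $V$.* Indeed, each vertex of $S$ has at least $(d-|S|)/k\ge100z$ neighbours in some $H_i$.

**(P2)** *All but at most $100z|S|\le d/10$ vertices of $H_i$ have all their neighbours in $W_i$.* Call these vertices *safe*. It follows that $|W_i|\ge d+1$. If equality holds, each safe vertex is adjacent to all the rest of $W_i$.

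**(P3)** *Any two vertices of $W_i$ are joined by a path with at most $7/\alpha$ vertices whose interior lies in $H_i$ and avoids any given set of at most $\kappa/2$ vertices.* To see this, delete the given set and the two vertices from $H_i$. What remains is connected, contains neighbours of both vertices, and has minimum degree at least $d/2$. A shortest path in it has at most $6/\alpha$ vertices, since no vertex has four neighbours on that path.

Call a piece $W$ *extremal* if $|W|\ge2d$ and some $B_0\subseteq W$ satisfies
$$|W\setminus B_0|\le d+3\beta n\qquad\text{and}\qquad e(B_0,B_0)\le\beta n^2 .$$

We treat four cases, assuming in each that the earlier ones do not apply.

1. Some piece is extremal (Section 4).
2. $n\le2d+\beta n$ (Section 5).
3. $|H_1|+|H_2|\ge2d+\beta n/2$ (Section 6).
4. None of these holds (Section 7).

## 4. An extremal piece

Let $W=W_i$ be extremal, and put $A_0=W\setminus B_0$. We have $|B_0|\ge d-3\beta n$. A vertex of $B_0\setminus S$ with $x$ neighbours in $B_0$ has at least $d-|S|-x$ neighbours in $A_0$. It follows that $|A_0|\ge d-z/4$, and that at most $5\beta n^2$ edges are missing between $A_0$ and $B_0$. So at most $z/4$ vertices miss more than $z/4$ vertices of the opposite side.

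Each of these exceptional vertices has at least $100z$ neighbours in $W$. Reassign it so that it has at least $49z$ non-exceptional neighbours on the opposite side. Call the resulting sides $A$ and $B$, where $d-z/2\le|A|\le|B|$. While $|A|<d$ and some vertex of $B$ has at least $100z$ neighbours in $B$, move that vertex to $A$.

There are at most $z/2$ moves, and $|B|\ge d$ throughout. The final pair $(A,B)$ is nearly complete, and remains so after deleting up to $z/2$ vertices. If $|A|\ge d$, Lemma 5 embeds $F$. So let $|A|=d-s$, where $1\le s\le z/2$. Then $|B|\ge d+s$.

Put $B'=B\setminus S$. By the stopping rule and the definition of $W$, every vertex of $V\setminus A$ has fewer than $100z$ neighbours in $B'$. This has two consequences.

* Each vertex of $B'$ has at least $0.9d$ neighbours in $A$. So roots mapped into $B'$ satisfy the common-neighbour condition of Lemma 5.
* All but $d/10$ vertices of $B'$ have no neighbour in $S\setminus A$, and hence have at least $s$ neighbours in $B'$.

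Take a maximal family of disjoint three-vertex paths in $G[B']$. Suppose it has at least $s$ members. Choose $s$ vertices with disjoint neighbourhoods in one colour class of $F$. Map them to the centres of $s$ of the paths, and their neighbours to the ends. After deleting the $s$ chosen vertices from $F$ and the $s$ centres from $B$, Lemma 5 completes the embedding.

Otherwise the family covers a set $Z$ of at most $3(s-1)$ vertices, and $G[B'\setminus Z]$ has maximum degree at most $1$. Therefore
$$(s-1)d/2\le e(B'\setminus Z,Z)\le300(s-1)z .$$
This forces $s=1$ and $Z=\emptyset$. So the edges of $G[B']$ form a matching, and there are at least two of them.

Suppose $F$ has a cycle $v_1v_2\dots v_m$ with $m\ge6$. Map $v_1v_2$ and $v_4v_5$ to two edges of $G[B']$. Deleting these two edges from $F$ leaves a bipartite graph with classes of sizes $d-1$ and $d+1$, with $v_1,v_2,v_4,v_5$ in the larger class. Lemma 5 completes the embedding.

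Finally, suppose all cycles of $F$ have length $4$. By Lemma 5, $(A,B)$ contains all but one of them. If $k\ge2$, another component $H_j$ contains the last one, by Lemma 1. If $k=1$, then $S=\emptyset$ and $B'=V\setminus A$ induces a perfect matching. This is (E2).

## 5. The case $n\le2d+\beta n$

Call a partition $V=X\cup X'$ *thin* if $|X|,|X'|\le d+2\beta n$ and $e(X,X')\le3\beta n^2$.

### 5.1. There is a thin partition

A vertex with $x$ neighbours across the partition misses at most $2\beta n+x$ vertices on its own side. So at most $z/4$ vertices miss more than $z/4$ vertices on their own side. Reassign each of these exceptional vertices to a side containing at least half of its non-exceptional neighbours.

We obtain a partition $V=U_1\cup U_2$ with $|U_i|\le d+z$, in which every vertex has at least $0.49d$ neighbours on its own side. Both sides are near-cliques, and remain so after deleting four vertices. By 2-connectivity there are disjoint edges $x_1x_2$ and $y_1y_2$ with $x_i,y_i\in U_i$. Since $n\ge2d+3$, it suffices to find the 6-cycle $D$ of Lemma 6(c).

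If $x_i$ and $y_i$ have a common neighbour in $U_i$ for both $i$, we get $D$ at once. Otherwise, say $x_1$ and $y_1$ have none in $U_1$. Then each has at most $0.6d$ neighbours in $U_1$, and so at least $0.4d$ in $U_2$. Hence $U_2\cup\{x_1,y_1\}$ is a near-clique too. Form $D$ from two four-vertex paths from $x_1$ to $y_1$, one in this near-clique and one in $U_1$.

### 5.2. There is no thin partition

Here $k=1$, since otherwise $X=H_1$ gives a thin partition. We claim that
$$e(X,Y)\ge\beta^2n^2\quad\text{for all }X,Y\subseteq V\text{ with }|X|,|Y|\ge d.\tag{1}$$

Suppose this fails for sets with $|X|=|Y|=d$. Put $I=X\cap Y$ and $O=V\setminus(X\cup Y)$, so that $|O|\le|I|+\beta n$. Counting neighbours of vertices of $I$ gives $|I|(d-|O|)\le e(X,Y)<\beta^2n^2$. If $|I|>\beta n$, then $|O|>d-\beta n$, so $|I|\ge d-2\beta n$, and $W_1=V$ is extremal with $B_0=I$. Otherwise $|O|\le2\beta n$, and $(X,V\setminus X)$ is thin. This proves (1).

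We now use (1) to build a ladder with $\lfloor n/2\rfloor$ rungs. By Lemma 3, it contains $F$.

**Connecting.** *Any two disjoint edges $ab$ and $a'b'$ are the end rungs of a ladder whose other ten vertices avoid any given set $Z$ of at most $30\mu n$ vertices.*

Apply (1) three times, choosing $v_1v_2$, then $v_5v_6$, then $v_3v_4$. This gives at least $\beta^6n^6$ walks $v_1\dots v_6$ with $v_1\in N(a)$, $v_2\in N(b)$, $v_5\in N(a')$ and $v_6\in N(b')$. At least half of them avoid $Z\cup\{a,b,a',b'\}$. By Lemma 1 there are six disjoint pairs $\{v_i,v_i'\}$ all of whose transversals are such walks. Take the rungs
$$ab,\quad v_1'v_2,\quad v_2'v_3,\quad v_3'v_4,\quad v_4'v_5,\quad v_5'v_6,\quad a'b'.$$

**Absorbers.** An *absorber* for two vertices $u,v$ is a 4-block with one side $\{x_1,\dots,x_4\}$ in $N(u)$ and the other side $\{y_1,\dots,y_4\}$ in $N(v)$. If $x_1y_1,\dots,x_4y_4$ are consecutive rungs of a ladder avoiding $u$ and $v$, we can replace them by
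$$x_1y_1,\quad x_2u,\quad x_3y_2,\quad vy_3,\quad x_4y_4 .$$

Choose $m=\lfloor\mu n\rfloor$ independent random 8-tuples of vertices. By (1) and Lemma 1, each is an absorber for a given pair with probability at least $p=\beta^{32}/2$. By Chernoff's inequality, with probability at least $1-n^2e^{-pm/8}$, every pair gets at least $pm/2$ absorbers. The expected number of tuples meeting another tuple is at most $64\mu m$. So with probability at least $1/2$ there are at most $128\mu m\le pm/4$ of them.

Fix an outcome with both properties. Discard the tuples that meet another or are not 4-blocks. We are left with disjoint 4-blocks, including at least $pm/4\ge\mu^2n$ absorbers for every pair. Connect them into one ladder $L$ with at most $18\mu n$ vertices, in which each forms four consecutive rungs.

**Covering.** Apply Lemma 2 to $G-L$. If more than $\eta n$ vertices were uncovered, we would get a set $B$ with $|B|\ge d-18\mu n$ and $e(B,B)\le\eta n^2$. Adding at most $18\mu n$ vertices to $B$ would contradict (1). So at most $\eta n$ vertices are uncovered.

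In each $t$-block fix two disjoint edges as its first and last rungs. Connect $L$ and these blocks in sequence. Each connection avoids $L$, the fixed edges and the earlier connections, a total of at most $18\mu n+7n/t$ vertices. The connections may use other vertices of the blocks, but at most $5n/t$ in all. Fill in each block with a maximum matching of its unused vertices.

The resulting ladder omits at most $\eta n+5n/t<\mu^2n$ vertices. Pair these up, leaving at most one over, and insert each pair using its own absorber.

## 6. The case $|H_1|+|H_2|\ge2d+\beta n/2$

**Step 1: a large tiling.** *Each $H_i$ has a $t$-tiling covering at least $\min\{|H_i|,2d+\beta n\}-\beta n/10$ vertices.*

Suppose the tiling from Lemma 2 covers fewer. Then $|U|>\beta n/10$, and we get a set $B$ with $|B|\ge|U|+d-2\eta n$ and $e(B,B)\le\eta n^2$. Hence
$$|W_i\setminus B|\le|S|+(|H_i|-|U|)-d+2\eta n\le d+\beta n .$$
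Some vertex of $B$ has at most $\eta n/\alpha$ neighbours in $B$, so $|H_i|\ge|B|+d-|S|-\eta n/\alpha\ge2d$. Thus $W_i$ is extremal, a contradiction.

If $|H_1|\ge2d+\beta n/2$, use only the tiling of $H_1$. Otherwise use the tilings of both $H_1$ and $H_2$. Either way we have $m$ disjoint $t$-blocks $(X_j,Y_j)$, with
$$mt\ge d+\beta n/8 .$$

A *link* between blocks $j$ and $j'$ is a pair of disjoint paths, each starting in $X_j$ and ending in $X_{j'}$, with an even number of vertices in total. Links may pass through blocks. We will order the blocks and join consecutive ones by disjoint links.

**Step 2: ordering the blocks.** Fix a *port* $R_j\subseteq X_j$ of size $\kappa^2$. Let $N_j$ be the set of vertices with at least $\kappa$ neighbours in $R_j$. Since $\kappa^2d\le\kappa^2|N_j|+\kappa n$, we have $|N_j|\ge\alpha n/2$. Put $r=\lceil4/\alpha\rceil$, and call two blocks *close* if $|N_j\cap N_{j'}|\ge n/r^2$. Among any $r$ blocks two are close, since otherwise their sets $N_j$ would cover at least $2n-n/2$ vertices.

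Partition each tiling into as few sequences as possible in which consecutive blocks are close. No two first blocks of these sequences are close, so there are fewer than $r$ sequences per tiling. Concatenate them, with the blocks of $H_1$ first, and number the blocks in this order.

**Step 3: the link from $H_1$ to $H_2$.** This step is needed only if both tilings are used, so $|H_1|<2d+\beta n/2$. Take $W_1$–$H_2$ paths $P,Q$ from Lemma 4, starting at $p,q\in W_1$.

There is a triangle $uvw$ in $W_1$ with $u,v\notin\{p,q\}$. Indeed, take a safe vertex $u\in H_1\setminus\{p,q\}$. If $|W_1|<2d$, take a safe neighbour $v\notin\{p,q\}$ of $u$; their neighbourhoods lie in $W_1$ and so intersect. If $|W_1|\ge2d$, then $N(u)\setminus\{p,q\}$ spans an edge, because $W_1$ is not extremal.

By symmetry assume $w\ne q$. Using (P3), extend $P$ from $p$ to $w$ (unless $p=w$), then along $wv$, and then to the side $X_j$ of the last block of $H_1$. Extend $Q$ from $q$ to $X_j$. Extend the other ends of both paths within $H_2$ to $X_{j+1}$. Do all this disjointly and avoiding $u$. If the total number of vertices is odd, replace $wv$ by $wuv$. This gives a link with $O(1/\alpha)$ vertices.

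**Step 4: the other links.** First take the consecutive blocks in the same $H_i$ that are not close. For each such pair, (P3) gives three disjoint paths from $X_j$ to $X_{j+1}$ avoiding the earlier links. Two of them have the same parity and form a link. So far only $O(1/\alpha^2)\le\kappa/2$ vertices are involved, which justifies all our uses of (P3).

Now reserve two unused vertices in each $Y_j$. For each remaining consecutive pair, choose two unused, unreserved vertices of $N_j\cap N_{j+1}$ outside all ports. Join each to an unused neighbour in $R_j$ and one in $R_{j+1}$. This forms a link with six vertices. The choices are possible because only $O(\kappa^2n/t)<n/r^2$ vertices are forbidden, and at most $\kappa/2+4$ vertices of any port are ever used.

**Step 5: the weak ladder.** The links have $\lambda\le\kappa+6m\le\kappa+3n/t$ vertices in total. Whenever a link ends at $x,x'\in X_j$, take a reserved vertex $y\in Y_j$, make $xy$ a rung, and extend the path ending at $x'$ to $y$. These are the first and last rungs of the blocks. Fill in each block with a maximum matching of its remaining vertices that lie on no link.

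This is a weak ladder with at least $mt-\lambda$ rungs and defect at most $\lambda/2$. Since $3\lambda/2\le\beta n/8$, Lemma 3 finds $F$.

## 7. The remaining case

Now $n>2d+\beta n$ and $|H_1|+|H_2|<2d+\beta n/2$. Hence $k\ge3$, and $d-|S|\le|H_i|\le d+\beta n$ for every $i$. Each vertex of $H_i$ misses at most $\beta n+2|S|$ vertices of $W_i$. So every $W_i$ is a near-clique, and remains one after deleting up to $z$ vertices. Recall that $|W_i|\ge d+1$, and that $W_i\cap H_j=\emptyset$ for $i\ne j$.

**Claim.** *For some distinct $i,j,h$ there are two disjoint $H_i$–$H_j$ paths, with at most $\kappa$ vertices in total, that leave at least $d-2$ vertices of $W_h$ unused.*

*Proof.* Take $W_1$–$H_2$ paths $P,Q$ from Lemma 4, starting at $p,q\in W_1$. If they contain at most three vertices of $W_3$, extend them into $H_1$ where necessary and take $h=3$.

Otherwise one of them, say $P$, contains two vertices $a,b\in W_3$, in this order. Join $p$ to $q$ by a path $R$ in $W_1$. If $|W_1|=d+1$, let $R$ have three vertices, the middle one safe. Otherwise let it have four. We now have two disjoint paths from $W_3$ to $H_2$. One follows $P$ from $b$ onwards. The other goes from $a$ back along $P$, and then along $R$ and $Q$. They meet $W_1$ only in $R$. Extend them into $H_3$ where necessary, pass to $H_3$–$H_2$ subpaths, and take $h=1$. ∎

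Suppose some family of cycles of $F$ has total length between $d/10$ and $d-2$. Embed it in the unused part of $W_h$. Lemma 6(a), applied to $H_i$ and $H_j$, embeds the rest of $F$.

So assume there is no such family. Then each cycle shorter than $d-1$ is shorter than $d/10$. Adding these cycles one at a time shows that their total length is also less than $d/10$. Thus $F$ has one of two types.

* **Type I:** one long cycle, together with cycles of total length less than $d/10$.
* **Type II:** $C_{d+1}\cup C_{d-1}$ or $2C_d$.

### 7.1. Some two pieces share at most two vertices

Say $|W_1\cap W_2|\le2$, so that $|W_1\cup W_2|\ge2d$.

For Type I, apply Lemmas 4 and 6(b) to $W_1$ and $W_2\setminus W_1$ to get the long cycle. Put the short cycles in the unused part of $H_3$.

For Type II, share out the common vertices. This gives disjoint near-cliques of sizes at least $d+1$ and $d-1$, or at least $d$ and $d$, as required.

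### 7.2. Every two pieces share at least three vertices

For Type I, choose distinct vertices $x_1\in W_3\cap W_1$, $x_2\in W_1\cap W_2$ and $x_3\in W_2\cap W_3$, and put $x_4=x_1$. Cut the long cycle into three paths of nearly equal length. Embed the $i$th in $H_i\cup\{x_i,x_{i+1}\}$, with ends $x_i$ and $x_{i+1}$. The short cycles fit alongside the first path.

For Type II, take any distinct $i,j,h$ and any distinct $x,y\in W_i\cap W_j$. By Lemma 6(a), a longest cycle of $F$ embeds in $H_i\cup H_j\cup\{x,y\}$. The other cycle fits in $W_h\setminus\{x,y\}$, unless $F=2C_d$, $|W_h|=d+1$ and $x,y\in W_h$.

We may assume that this exception occurs for every choice of $i,j,h,x,y$. Then $F=2C_d$, every piece has $d+1$ vertices, and all pairwise intersections of pieces equal one set $T$, with $|T|\ge3$.

Suppose $|T|\ge4$. By (P2), the safe vertices of $H_2$ form a clique completely joined to $T$. Split it into cliques $Q_1,Q_3$, each of size at least $d/3$. Join $H_1$ to $Q_1$ through two vertices of $T$, and $H_3$ to $Q_3$ through two others. Two applications of Lemma 6(a) give $2C_d$.

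So $|T|=3$. Suppose an edge joins $W_i\setminus T$ to $W_j\setminus T$, where $i\ne j$. Apply Lemma 6(a) to these two sets, using this edge and a path through one vertex $x\in T$. This gives one $C_d$, and a third piece with $x$ deleted contains another.

If there is no such edge, then by (P1) each vertex of $W_i\setminus T$ has all its neighbours in $W_i$. Since $|W_i|=d+1$, it is adjacent to all the rest of $W_i$. This is (E1), and the theorem is proved. ∎
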